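\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[Nearly critical Neumann problems without symmetry]{Sign-changing solutions for nearly critical Neumann problems without symmetry in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

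\begin{abstract}
We prove that the equation
\[
\Delta u-\mu u+|u|^{p-1}u+g(x)=0
\]
with zero Neumann data has infinitely many sign-changing solutions in every smooth bounded domain of $\R^3$, for every $\mu\in\R$ and every $g\in C^2$, whenever $p$ lies in an interval $(p_0,5)$ that depends only on the domain. This establishes the Neumann form of the Bahri--Lions conjecture for these exponents; perturbation from symmetry reaches only $p<3$. The leading term need not be odd either. For fixed $p$ and every large integer $k$, we construct a solution with $k$ negative bubbles in a large positive background. The background is resonant. We remove the resonance by an exact penalty built from the stress tensor, and we locate the bubbles by maximizing a reduced energy of Coulomb type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain. We consider the Neumann problem
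\begin{equation}\label{problem}
\begin{cases}
\Delta u-\mu u+u_+^p-\kappa u_-^p+g(x)=0&\text{in }\Omega,\\
\partial_nu=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\mu\in\R$, $\kappa>0$, $u_\pm=\max\{\pm u,0\}$, and $n$ is the outer normal. We ask whether it has infinitely many solutions when neither the domain nor the equation has any symmetry.

For $\kappa=1$, $g=0$ and $p=5$, this is the critical problem of Lin and Ni \cite{LN}. If $\Omega$ is convex and $\mu>0$ is small, its only positive solution is constant \cite{WX,Zhu}. Wu \cite{Wu}, adapting the method of Sun, Wei, and Yang \cite{SWY}, recently showed that the ball nevertheless carries infinitely many sign-changing solutions for each $\mu>0$. As in \cite{WWY,WY}, the number of bubbles is the large parameter, and a symmetry group of growing order reduces the problem to a single bubble in a sector.

For $1<p<5$, symmetry of the domain is no longer needed. If $\kappa=1$ and $g=0$, the theorem of Ambrosetti and Rabinowitz \cite{AR} gives infinitely many solutions. That theorem uses the oddness of the equation, and it is a long-standing question whether oddness matters. For general superlinear terms, such as the one in \eqref{problem} with $\kappa\ne1$ and $g=0$, variational methods give only a few solutions; see Wang \cite{Wang}.

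The forced equation with $\kappa=1$ has been studied by perturbation from symmetry, mostly under Dirichlet conditions. After the work of Struwe \cite{St}, Bahri and Berestycki \cite{BB}, and Rabinowitz \cite{Ra}, infinitely many solutions were obtained in dimension $N$ for $p<N/(N-2)$ by Bahri and Lions \cite{BL} and by Tanaka \cite{Ta}; see also \cite{BGT}. Bahri \cite{Ba} treated every subcritical $p$ for a residual set of forcing terms. The expected statement, known as the Bahri--Lions conjecture, is that every subcritical $p$ and every $g$ are allowed. The restriction $p<N/(N-2)$ comes from comparing the perturbation with the gaps between minimax values, and it is the same for Neumann conditions. In dimension three it leaves open the range $3\le p<5$.

We settle the upper end of this range for the Neumann problem.

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a smooth bounded domain and let $\kappa>0$. There is $p_0=p_0(\Omega,\kappa)<5$ with the following property. For every $p\in(p_0,5)$, every $\mu\in\R$ and every $g\in C^2(\overline\Omega)$, problem \eqref{problem} has infinitely many sign-changing solutions in $C^2(\overline\Omega)$.

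More precisely, there are $c,C>0$ such that for every sufficiently large integer $k$ there are a solution $u_k$ and $k$ disjoint balls of radius $ck^{-1/3}$ in $\Omega$ for which $u_k$ takes negative values in each ball and
\[
C^{-1}k^{\frac2{3(p-1)}}\le u_k\le Ck^{\frac2{3(p-1)}}\qquad\text{outside the balls.}
\]
\end{theorem}

The exponent stays fixed while $k\to\infty$, and $p_0$ does not depend on $\mu$ or $g$. This distinguishes the theorem from constructions in which finitely many bubbles concentrate as $p\to5$, such as \cite{RW}. To our knowledge, it is the first result giving infinitely many solutions in a general domain for an arbitrary forcing term with $p\ge3$, and the first for a homogeneous leading term that is not odd. We do not treat the Dirichlet problem, the exponents $3\le p\le p_0$, or the endpoint $p=5$.

Several ingredients have a history. Peaks sitting on a large background of the opposite sign occur in the work of Dancer and Yan \cite{DY}. Maximizing a reduced energy over the positions of many peaks is the method of Lin, Ni, and Wei \cite{LNW} and Ao, Wei, and Zeng \cite{AWZ}. Our separation estimate adapts an argument of Lieb for Coulomb systems; see \cite{RS} for this argument and for the use of smeared charges. Adding the square of a first variation to a functional is a classical device in optimization \cite{DG}. The new point is to apply this device to the variations of the domain variable. It makes the reduction convex uniformly in $k$, with no nonresonance condition, and the added term vanishes at every maximum point of the reduced energy.

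Section~\ref{s:outline} introduces the profile and explains the plan. The reduction is carried out in Section~\ref{s:reduction}, and Theorem~\ref{main} is proved in Section~\ref{s:proof}. The appendices treat the profile, the energy of one bubble, and elliptic estimates in expanding domains.

\section{Outline of the proof}\label{s:outline}

Put $f(t)=t_+^p-\kappa t_-^p$, $F(t)=\int_0^tf$, and $\alpha=2/(p-1)$. Extend $g$ to an element of $C^2_c(\R^3)$. For a large integer $k$, let
\[
K=(k/|\Omega|)^{1/3},\qquad D=K\Omega,\qquad\text{so that }|D|=k.
\]
The function $u(x)=K^\alpha w(Kx)$ solves \eqref{problem} if and only if
\begin{equation}\label{scaled}
\Delta w+f(w)+\partial_tG(x,w)=0\ \text{ in }D,\qquad\partial_nw=0\ \text{ on }\partial D,
\end{equation}
where $G(x,t)=-\frac12\mu K^{-2}t^2+K^{-2-\alpha}g(x/K)t$.

Fix a small absolute constant $\varrho\le1/320$, to be chosen in Theorem~\ref{interior}. Set $r=\varrho/8$ and $B=B(0,r)$. Let
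\[
U_\lambda(x)=3^{1/4}\lambda^{1/2}(\lambda^2+|x|^2)^{-1/2}
\]
be the standard bubble. The following profile is constructed in Appendix~\ref{a:profile}.

\begin{lemma}[Properties of the profile]\label{profile}
For $p<5$ close to $5$, there is a radial solution $W$ of $\Delta W+f(W)=0$ in $B(0,2r)$ such that
\[
W=a>0\ \text{ on }\partial B,\qquad\int_{\partial B}\partial_nW=(1-|B|)a^p.
\]
Put $\eps=a^{p-1}$ and $\nu=a^p$. As $p\to5$, we have $\eps\to0$ and the following properties.
\begin{enumerate}
\item There is $R\asymp\eps$ such that $W<0$ for $|x|<R$, while $W\ge0$, $|W-a|\le C\nu/|x|$ and $|\nabla W|\le C\nu/|x|^2$ for $R\le|x|\le2r$.
\item There is $\lambda=o(R)$ such that $\lambda^{5-p}\to1$ and $\|W+\kappa^{-1/4}U_\lambda\|_{H^1(B)}\to0$.
\end{enumerate}
\end{lemma}

The centers of the bubbles range over the nonempty compact set
\[
\cY_k=\{y\in D^k:\ |y_i-y_j|\ge\varrho\ \text{ for }i\ne j,\quad d(y_i)\ge\varrho\},\qquad d(z)=\dist(z,\partial D).
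\]
Write $B_j=B(y_j,r)$ and $D_y=D\setminus\bigcup_jB_j$. Let $\sigma_z$ be the uniform probability measure on $\partial B(z,r)$, and put $\sigma=\sum_j\sigma_{y_j}$. We seek $w$ close to $W(\cdot-y_j)$ in $B_j$, and of the form $w=a+\nu\phi$ in $D_y$, with $\phi$ bounded in the norm
\[
\|\phi\|=\|\phi\|_\infty+\sup_x\|\nabla\phi\|_{L^4(B(x,1)\cap D)}.
\]

\emph{Conventions.} The numbers $\varrho,M,\Lambda,\beta,\Theta$ are fixed in this order. Then $p$ is taken close to $5$, and finally $k$ is taken large. The symbol $o(1)$ denotes a quantity that these last two choices make arbitrarily small, uniformly in $y$ and in the functions considered. Unless stated otherwise, $C$ may depend on $\Omega,\kappa,\varrho,\Lambda$, and $C'$ may depend also on $\beta,\Theta$. Neither depends on $p,k,\mu,g$. The constant $C_p$ may depend on everything except $k$.

We normalize the energy of \eqref{scaled} as
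\[
I(w)=\nu^{-2}\int_D\Bigl(\tfrac12|\nabla w|^2-F(w)+F(a)-G(x,w)\Bigr).
\]
In $D_y$ its density is $\frac12|\nabla\phi|^2-P(x,\phi)$, where
\begin{equation}\label{P}
P(x,\phi)=\nu^{-2}\bigl(F(a+\nu\phi)-F(a)+G(x,a+\nu\phi)\bigr)=\phi+\tfrac52\eps\phi^2+o(\eps).
\end{equation}
This expansion holds for bounded $\phi$ and may be differentiated twice in $\phi$. After solving in the balls, we shall find that the energy is an $O(\eps)$ perturbation of
\[
J^0_y(\phi)=\int_D\bigl(\tfrac12|\nabla\phi|^2-\phi\bigr)+\langle\sigma,\phi\rangle.
\]
This functional describes $k$ unit charges in a uniform neutralizing background. Since $|D|=k$, it does not change when a constant is added to $\phi$.

One would like to minimize in $\phi$ and then maximize in $y$. However, the term $-\frac52\eps\int\phi^2$ is concave, and for fixed $\eps$ the spectrum of $-\Delta-5\eps$ in $D$ accumulates at zero as $k\to\infty$. We therefore add two penalties. The first keeps $\phi$ bounded for every configuration. The second is essentially $\eps$ times the squared $H^{-1}$ norm of the divergence of the stress tensor. The stress contains the pressure $-\phi$, so this term restores convexity. We then maximize the resulting reduced energy $\Phi_k$ over $\cY_k$. Moving one bubble shows that a maximum point is interior and that the first penalty vanishes there. Moving all the bubbles along a suitable vector field shows that the second penalty vanishes too. This leads to the following statement.

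\begin{theorem}\label{construction}
If $p<5$ is close to $5$, depending only on $\Omega$ and $\kappa$, then for every large $k$ there are $y\in\cY_k$ and a solution $w$ of \eqref{scaled} such that
\[
|w-a|\le C\nu\ \text{ in }D_y,\qquad\max_j\|w-W(\cdot-y_j)\|_{H^1(B_j)}=o(1).
\]
\end{theorem}

\section{Finite-dimensional reduction}\label{s:reduction}

\subsection{The Inner Problem}
The kernel of $\Delta+5U_1^4$ in $D^{1,2}(\R^3)$ is spanned by $z_0=\frac12U_1+x\cdot\nabla U_1$ and $z_l=\partial_lU_1$, $l=1,2,3$; see \cite{BE}. Choose $\bar\zeta_0,\dots,\bar\zeta_3\in C_c^\infty(\R^3)$ with $\int\bar\zeta_lz_m=\kappa^{1/4}\delta_{lm}$, where $\bar\zeta_0$ is radial and $\bar\zeta_l=x_l\bar\zeta(|x|)$ for $l\ge1$. Put $\zeta_l(x)=\lambda^{-5/2}\bar\zeta_l(x/\lambda)$.

In the next statement, functions on $B(z,r)$ are identified with functions on $B$ by translation, and $H\phi$ is the harmonic extension of $\phi$. The proof is in Appendix~\ref{a:energy}.

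\begin{proposition}\label{inner}
There is $C_0=C_0(\varrho,\kappa)$ such that the following holds for each fixed $L$, if $p$ is close to $5$ and $k$ is large. For $z\in\R^3$ and $\|\phi\|_{H^{1/2}(\partial B)}\le L$, there is $w=w(z,\phi)\in H^1(B)$ such that $\|w-W\|_{H^1}=o(1)$, $w=a+\nu\phi$ on $\partial B$, $\int\zeta_lw=0$ for $l=1,2,3$, and
\[
-\Delta w-f(w)-\partial_tG(z+x,w)=\sum_{l=1}^3c_l\zeta_l\quad\text{in }B
\]
for some constants $c_l$. Its contribution to $I$ equals
\[
E_0+\tfrac12\int_B|\nabla H\phi|^2+(1-|B|)\langle\sigma_z,\phi\rangle+\eps\,e(z,\phi),
\]
where $E_0$ does not depend on $z$ or $\phi$. Moreover:
\begin{enumerate}
\item $|e(z,0)|+\|e_\phi(z,0)\|=o(1)$, $\|e_{\phi\phi}\|\le C_0$, and $e_{\phi\phi}[1,1]\le o(1)$.
\item $w$ is $C^2$ in $(z,\phi)$, with derivatives bounded by $C_p$, and $\|\partial_zw\|_{H^1}\le C_pK^{-3}$.
\item If also $\|\phi\|_\infty\le L$, then $\eps e_\phi$ is given by a density on $\partial B$ that is bounded in $C^{1/2}$ and is $o(1)$ in $L^\infty$. For $q\in L^\infty(B)$, the functional $\psi\mapsto\int q\,w_\phi[\psi]$ has a density of $C^{1/2}$ norm at most $C_p\|q\|_\infty$.
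\end{enumerate}
\end{proposition}

For $\phi\in W^{1,4}(D)$ with $\|\phi\|$ bounded, let $w_y(\phi)$ equal $a+\nu\phi$ in $D_y$ and $w(y_j,\phi)$ in $B_j$. Define
\[
J_y=J_y^0+\eps R_y,\qquad R_y(\phi)=\sum_je(y_j,\phi)-\frac1\eps\int_{D_y}\bigl(P(x,\phi)-\phi\bigr).
\]
Writing $\phi=H\phi+\phi^\circ$ in each ball, we find
\begin{equation}\label{JI}
J_y(\phi)=I(w_y(\phi))-kE_0+\sum_j\int_{B_j}\bigl(\tfrac12|\nabla\phi^\circ|^2-\phi^\circ\bigr).
\end{equation}
By \eqref{P} and Proposition~\ref{inner}(1), there is $C_1=C_1(\varrho,\kappa)$ such that, on any fixed bounded set of $\phi$,
\begin{equation}\label{R}
|R_y'(\phi)[1]|\le C_1(\|\phi\|+1)k,\qquad|R_y''(\phi)[\psi,\psi]|\le C_1\|\psi\|_{H^1}^2,\qquad R_y''(\phi)[1,1]\le-k.
\end{equation}

Let $\cX_y$ be the space of fields $Y\in C_c^\infty(D;\R^3)$ that are constant on each $B(y_j,2r)$. For $Y\in\cX_y$, put $\Psi_t=\mathrm{id}+tY$ and $y_t=(\Psi_t(y_j))_j$. The map $\Psi_t$ translates each ball. A change of variables, together with the constrained criticality of $w(y_j,\phi)$, gives
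\begin{equation}\label{variation}
\frac d{dt}\Big|_{0}J_{y_t}(\phi\circ\Psi_t^{-1})=\frac d{dt}\Big|_{0}I(w_y(\phi)\circ\Psi_t^{-1})=\int_DT(\phi):\nabla Y+\cL_y(\phi;Y),
\end{equation}
where
\[
T(\phi)=\bigl(\tfrac12|\nabla\phi|^2-P(x,\phi)\bigr)\Id-\nabla\phi\otimes\nabla\phi,\qquad
\cL_y(\phi;Y)=-\nu^{-2}\int_D\partial_xG(x,w_y(\phi))\cdot Y.
\]
The term $\cL_y$ is linear in $Y$. It is a sum of local terms, each bounded by $C_pK^{-3}|Y|$ together with two derivatives in $\phi$. Poincar\'e's inequality in $D$ costs only one factor $K$, so the contributions of $\cL_y$ will always be $o(1)$.

\begin{lemma}\label{criterion}
If $J_y'(\phi)=0$ and \eqref{variation} vanishes for all $Y\in\cX_y$, then $w_y(\phi)$ solves \eqref{scaled}.
\end{lemma}

\begin{proof}
By \eqref{JI}, the function $w=w_y(\phi)$ solves \eqref{scaled} in $D_y$, and its normal derivatives match across each $\partial B_j$. Hence $\nu^2I'(w)=\sum_{j,l}c_{jl}\zeta_l(\cdot-y_j)$, and $w\in C^2(\overline D)$ because $p<5$. Take $Y$ equal to the $m$th coordinate vector on $B(y_j,2r)$ and to zero near the other balls. Then \eqref{variation} gives $\sum_lc_{jl}\int\zeta_l(\cdot-y_j)\partial_mw=0$. By Lemma~\ref{profile}(2), $\lambda\int\zeta_l(\cdot-y_j)\partial_mw=-\delta_{lm}+o(1)$. Thus all $c_{jl}$ vanish.
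\end{proof}

\subsection{The Penalized Problem}
Let $M=M(\Omega,\varrho)$ be the constant fixed in Theorem~\ref{interior}. Choose an even function $\Xi\in C^2(\R)$ such that
\[
\Xi=0\ \text{ on }[-M,M],\qquad0\le\Xi''\le1,\qquad|t-\Xi'(t)|\le M+1.
\]
With $\Lambda=\Lambda(\Omega,\varrho,M)$ as in Proposition~\ref{outer}, put
\[
\cC=\Bigl\{\varphi\in W^{1,4}(D):\int_D\varphi=0,\ \|\varphi\|\le\Lambda\Bigr\},\qquad\Lambda_1=2C_1(\Lambda+1).
\]
We write $\phi=s+\varphi$ with $\varphi\in\cC$ and $|s|\le\Lambda_1$.

We next associate a field $Z^y\in\cX_y$ with each $Z\in H_0^1(D;\R^3)$, which we extend by zero. Let $\eta$ be a cutoff that vanishes where $d\le r$ and equals one where $d\ge2r$. Let $SZ$ be the convolution of $\eta Z$ with a fixed mollifier supported in $B(0,r/2)$. Take $\theta\in C_c^\infty(B(0,3r))$ equal to one on $B(0,2r)$, and define
\[
Z^y=SZ+\sum_j\theta(\cdot-y_j)\bigl(SZ(y_j)-SZ\bigr).
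\]
This operation is local, and it preserves constants away from $\partial D$. Poincar\'e's inequality on unit balls gives
\begin{equation}\label{smooth}
\sup_{B(x,1)}\bigl(|\nabla Z^y|+|\nabla^2Z^y|\bigr)\le C\int_{B(x,2)}|\nabla Z|,\qquad\|Z^y-Z\|_2\le C\|\nabla Z\|_2.
\end{equation}
In particular, for $j=1,2$ and any function $q$,
\begin{equation}\label{local}
\int_D|q|\,|\nabla Z^y|^j\le C\Bigl(\sup_x\int_{B(x,1)\cap D}|q|\Bigr)\|\nabla Z\|_j^j.
\end{equation}

Let $\chi$ and $\omega$ be smooth functions of a $3\times3$ matrix $E$ such that
\begin{gather*}
\chi(E)=E\ \text{ if }|E|\le\Theta,\qquad\chi(E)=0\ \text{ if }|E|\ge2\Theta,\qquad|\chi^{(j)}|\le C\Theta^{1-j},\\
\omega(E)=0\ \text{ if }|E|\le\Theta/2,\qquad\omega(E)=1\ \text{ if }|E|\ge\Theta,\qquad0\le\omega\le1,\quad|\omega^{(j)}|\le C\Theta^{-j}.
\end{gather*}
With $\widetilde T=T(s+\varphi)+s\,\Id$, define
\begin{align*}
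\cM_y(\varphi,s,Z)&=\int_D\widetilde T:\chi(\nabla Z^y)+\beta\int_D\varphi^2\omega(\nabla Z^y)+\cL_y(s+\varphi;Z^y)-\frac1{2\beta}\int_D|\nabla Z|^2,\\
\cA_y(\varphi,s,Z)&=R_y(s+\varphi)+\cM_y(\varphi,s,Z),\qquad\cN_y(\varphi)=\max_{|s|\le\Lambda_1,\;Z}\cA_y(\varphi,s,Z).
\end{align*}
The truncation $\chi$ is needed because $\nabla Z$ will be bounded only in BMO. The term containing $\omega$ supplies convexity where the truncation acts. Our penalized functional is
\begin{equation}\label{V}
\cV_y(\varphi)=J_y^0(\varphi)+\int_D\Xi(\varphi)+\eps\cN_y(\varphi),\qquad\varphi\in\cC.
\end{equation}
The constant $\beta$ will be large, and $\Theta$ will be large compared with $\beta^2$.

\begin{lemma}\label{concave}
For $\varphi\in\cC$, the maximum defining $\cN_y(\varphi)$ is attained at a unique pair $(s,Z)$. It satisfies $|s|<\Lambda_1$ and
\begin{equation}\label{cubic}
\|\nabla Z\|_3^3\le C'\|\nabla Z\|_2^2,\qquad\|Z\|_\infty\le C'K.
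\end{equation}
On the convex set $\{|s|\le\Lambda_1,\ \|Z\|_\infty\le K^2\}$, the Hessian of $\cA_y$ in $(s,Z)$, evaluated on $(\dot s,V)$, is at most $-\frac12k\dot s^2-\frac1{2\beta}\|\nabla V\|_2^2$.
\end{lemma}

\begin{proof}
By \eqref{P}, the tensor $\widetilde T$ has $L^1$ norm at most $C$ on unit balls, and its first two derivatives in $s$ are $O(\eps)$. Hence \eqref{local} gives
\begin{equation}\label{ZZ}
\Bigl|\partial_Z^2\cM_y[V,V]+\frac1\beta\|\nabla V\|_2^2\Bigr|\le C\Bigl(\frac1\Theta+\frac\beta{\Theta^2}\Bigr)\|\nabla V\|_2^2\le\frac1{4\beta}\|\nabla V\|_2^2.
\end{equation}
For each $s$ there is therefore a unique maximizer $Z$. It satisfies, for all $V\in H_0^1$,
\begin{equation}\label{Zeq}
\frac1\beta\int\nabla Z:\nabla V=\int\widetilde T:\chi'(\nabla Z^y)\nabla V^y+\beta\int\varphi^2\omega'(\nabla Z^y)\nabla V^y+\cL_y(s+\varphi;V^y).
\end{equation}
By \eqref{local}, the right side is at most $C\|\nabla V\|_1$. Lemma~\ref{bmo} now gives \eqref{cubic}.

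On the stated convex set, $\partial_s\cM_y$ and $\partial_s^2\cM_y$ are $o(k)$, and $\partial_s\partial_Z\cM_y[V]=o(k^{1/2})\|\nabla V\|_2$. Together with \eqref{R} and \eqref{ZZ}, this proves the Hessian bound. By \eqref{R} and the choice of $\Lambda_1$, the derivative $\partial_s\cA_y$ is negative at $s=\Lambda_1$ and positive at $s=-\Lambda_1$.
\end{proof}

By the implicit function theorem, $\cN_y$ is $C^2$, and $\cN_y'=\partial_\varphi\cA_y$ at the maximizing pair. Put
\[
\|\psi\|_\eps^2=\|\nabla\psi\|_2^2+\eps\|\psi\|_2^2.
\]

\begin{lemma}\label{convex}
The constants $\beta$ and $\Theta$ can be chosen so that, for all $y\in\cY_k$, all $\varphi\in\cC$ and all $\psi\in W^{1,4}(D)$ of mean zero,
\[
\cV_y''(\varphi)[\psi,\psi]\ge(1-C'\eps)\|\psi\|_\eps^2.
\]
\end{lemma}

\begin{proof}
Let $(s,Z)$ be the maximizing pair and abbreviate $\omega=\omega(\nabla Z^y)$. Since $\cN_y$ is a maximum, every $V\in H_0^1$ gives the lower bound
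\[
\cN_y''[\psi,\psi]\ge\partial_\varphi^2\cA_y[\psi,\psi]+2\partial_\varphi\partial_Z\cM_y[\psi,V]+\partial_Z^2\cM_y[V,V].
\]
By \eqref{P} and \eqref{R},
\[
\partial_\varphi^2\cA_y[\psi,\psi]\ge2\beta\|\sqrt\omega\,\psi\|_2^2-(C_1+o(1))\|\psi\|_2^2-C'\|\nabla\psi\|_2^2.
\]
The derivative of $\widetilde T$ in the direction $\psi$ is $-\psi\,\Id+O(\eps|\psi|+|\nabla\varphi||\nabla\psi|)$. Also, $\chi'$ is the identity wherever $\omega<1$. Using \eqref{local}, we get
\[
\partial_\varphi\partial_Z\cM_y[\psi,V]\ge-\int\psi\Div V^y-C\Bigl(\|\nabla\psi\|_2+\|\sqrt\omega\,\psi\|_2+\Bigl(\frac\beta\Theta+o(1)\Bigr)\|\psi\|_2\Bigr)\|\nabla V\|_2.
\]
By \eqref{smooth} and an integration by parts, we may replace $\Div V^y$ by $\Div V$ in this inequality.

Let $b=C_1+2$. By Lemma~\ref{bmo}, we can choose $V$ with $\Div V=-b\psi$ and $\|\nabla V\|_2\le Cb\|\psi\|_2$. The preceding estimates, \eqref{ZZ} and Young's inequality give
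\[
\cN_y''[\psi,\psi]\ge\Bigl(\frac{3b}2-C_1-\frac{Cb^2}\beta-\frac{Cb\beta}\Theta-o(1)\Bigr)\|\psi\|_2^2+(2\beta-Cb)\|\sqrt\omega\,\psi\|_2^2-C'\|\nabla\psi\|_2^2.
\]
Choose $\beta$ large and then $\Theta$ large. The right side is then at least $\|\psi\|_2^2-C'\|\nabla\psi\|_2^2$. Since $\Xi''\ge0$, the lemma follows from \eqref{V}.
\end{proof}

\subsection{The Outer Problem}
Let $\cG_\gamma=(-\Delta+\gamma)^{-1}$, with Neumann conditions on $D$. For a function or a measure $q$, let $\Pi q$ be $q$ minus its mean over $D$.

\begin{proposition}\label{outer}
There is $\Lambda=\Lambda(\Omega,\varrho,M)$ such that, for each $y\in\cY_k$, the functional $\cV_y$ has a unique minimizer $\varphi_y$ in $\cC$, and $\|\varphi_y\|\le\Lambda/2$. It satisfies
\begin{equation}\label{EL}
-\Delta\varphi_y=1-\sigma-\Pi\,\Xi'(\varphi_y)-(-\Delta+1)\xi_y
\end{equation}
in the weak Neumann sense, where $\|\xi_y\|_\infty=o(1)$.
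\end{proposition}

\begin{proof}
For $\varphi\in\cC$, the formula $\cN_y'=\partial_\varphi\cA_y$ and Proposition~\ref{inner}(3) give
\[
\eps\cN_y'(\varphi)[\psi]=\int_DA\nabla\varphi\cdot\nabla\psi+\int_Dq_0\psi+\sum_j\langle\sigma_{y_j},q_j\psi\rangle,
\]
where $A$, $q_0$ and the $q_j$ are $o(1)$ in the supremum norm. For fixed $k$, the matrix $A$ is bounded in $C^1$ and each $q_j$ is bounded in $C^{1/2}$. Let $\widehat\varphi$ solve the linear Neumann problem
\[
-\Div\bigl((\Id+A)\nabla\widehat\varphi\bigr)+\widehat\varphi=\Pi\Bigl(\varphi-\Xi'(\varphi)-\sigma-q_0-\sum_jq_j\sigma_{y_j}\Bigr).
\]
Then $\widehat\varphi$ has mean zero. Since $|\varphi-\Xi'(\varphi)|\le M+1$, Lemma~\ref{green}(1) gives $\|\widehat\varphi\|\le C_2(M+1)$ with $C_2=C_2(\Omega,\varrho)$. Take $\Lambda=2C_2(M+1)$.

The coefficient $A$ ranges over a precompact subset of $C^0$, and the right side ranges over a precompact subset of $(W^{1,4/3})^*$. Thus $\varphi\mapsto\widehat\varphi$ is a continuous compact map of $\cC$ into itself. By Schauder's theorem it has a fixed point $\varphi_y$. This is a critical point of $\cV_y$ among functions of mean zero, and it is the unique minimizer by Lemma~\ref{convex}. Finally, $\Pi\sigma=\sigma-1$, so \eqref{EL} holds with $\xi_y=\cG_1\Pi(\eps\cN_y'(\varphi_y))$. This function is $o(1)$ by Lemma~\ref{green}(1).
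\end{proof}

We define the reduced energy by $\Phi_k(y)=\cV_y(\varphi_y)$. It is an infimum of continuous functions of $y$, so it is upper semicontinuous and attains its maximum on $\cY_k$. Lemma~\ref{convex} gives, for every $\varphi\in\cC$,
\begin{equation}\label{lower}
\Phi_k(y)\ge\cV_y(\varphi)-\frac{\|\cV_y'(\varphi)\|_*^2}{2(1-C'\eps)},
\end{equation}
where $\|\cdot\|_*$ is the norm dual to $\|\cdot\|_\eps$ on functions of mean zero.

\section{Proof of the Main Result}\label{s:proof}

Throughout this section, $y$ is a maximum point of $\Phi_k$ on $\cY_k$, $\varphi=\varphi_y$, and $(s,Z)$ is the maximizing pair for $\cN_y(\varphi)$. We first move a single bubble.

\begin{lemma}\label{jump}
Suppose that replacing $y_i$ by $z$ gives a configuration $y'\in\cY_k$. Then
\[
\langle\sigma_z-\sigma_{y_i},\varphi\rangle\le\frac1{4\pi r}+\frac1{16\pi d(y_i)}+\frac1{16\pi d(z)}+o(1).
\]
\end{lemma}

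\begin{proof}
The difference $\cA_{y'}-\cA_y$ involves only the unit balls about $y_i$ and $z$. When $\|Z\|_\infty\le K^2$, it is bounded by $C'$, and so are its first derivatives in $\varphi\in H^1$, in $s$, and in $Z\in H^1_0$. Hence $|\cN_{y'}(\varphi)-\cN_y(\varphi)|\le C'$. By the strong concavity in Lemma~\ref{concave}, the maximizing pair $(s',Z')$ for $\cN_{y'}(\varphi)$ satisfies
\[
k|s'-s|^2+\|\nabla(Z'-Z)\|_2^2\le C'.
\]
By \eqref{R} and \eqref{local}, the mixed derivatives of $\cA_{y'}$ in the directions $\psi$ and $(\dot s,V)$ are bounded by $C'\|\psi\|_{H^1}(k^{1/2}|\dot s|+\|\nabla V\|_2)$. It follows that
\[
\eps\bigl|\cN_{y'}'(\varphi)[\psi]-\cN_y'(\varphi)[\psi]\bigr|\le C'\eps\|\psi\|_{H^1}\le C'\sqrt\eps\,\|\psi\|_\eps.
\]
Since $\cV_y'(\varphi)=0$, we obtain
\[
\cV_{y'}(\varphi)=\Phi_k(y)+\langle\sigma_z-\sigma_{y_i},\varphi\rangle+o(1),\qquad\|\cV_{y'}'(\varphi)\|_*\le\|\sigma_z-\sigma_{y_i}\|_*+o(1).
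\]
The operator $\cG_\eps$ preserves positivity, so
\[
\|\sigma_z-\sigma_{y_i}\|_*^2\le\langle\sigma_z,\cG_\eps\sigma_z\rangle+\langle\sigma_{y_i},\cG_\eps\sigma_{y_i}\rangle.
\]
Now apply \eqref{lower} at $y'$, use $\Phi_k(y')\le\Phi_k(y)$, and insert \eqref{G1}.
\end{proof}

\begin{theorem}\label{interior}
There are an absolute constant $\varrho$ and a constant $M=M(\Omega,\varrho)$ such that $y$ is an interior point of $\cY_k$ and $\|\varphi\|_\infty<M$.
\end{theorem}

\begin{proof}
Since $0\le\Xi''\le1$, we have
\[
\varphi-\max\varphi\le\Pi\,\Xi'(\varphi)\le\varphi-\min\varphi.
\]
Therefore \eqref{EL} shows that the functions
\[
h_1=\max\varphi-\varphi+1-\xi_y,\qquad h_2=\varphi-\min\varphi-1+\xi_y+\cG_1\sigma
\]
satisfy $(-\Delta+1)h_1\ge\sigma$ and $(-\Delta+1)h_2\ge0$. In particular, $h_1\ge\cG_1\sigma$ and $h_2\ge0$.

\smallskip\noindent(1) \emph{A free position.}
Let $x_0\in\overline D$ be a maximum point of $\varphi$. Then $h_1(x_0)\le2$, and \eqref{G3} gives $|x_0-y_j|\ge1/40$ for all $j$. The set
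\[
Q=\{z\in D:|z-x_0|\le1/80,\ d(z)\ge1/320\}
\]
has measure bounded below by an absolute constant. Apply Lemma~\ref{green}(3) to Lebesgue measure on $B(x_0,1)\cap D$. It gives
\[
\int_Q\langle\sigma_z,h_1\rangle\,dz\le\int_{B(x_0,1)\cap D}h_1\le C
\]
with an absolute constant. Choose $z\in Q$ with $\langle\sigma_z,h_1\rangle\le C$. Since $\varrho\le1/320$, any $y_i$ may be moved to $z$. Lemma~\ref{jump} yields, again with an absolute constant,
\begin{equation}\label{up}
\langle\sigma_{y_i},h_1\rangle\le\frac1{4\pi r}+\frac1{16\pi d(y_i)}+C\qquad\text{for all }i.
\end{equation}

\smallskip\noindent(2) \emph{Separation.}
For $j\ne i$, the inequality $h_1\ge\cG_1\sigma$, together with \eqref{G2}, \eqref{G3} and the mean value property, gives
\[
\langle\sigma_{y_i},h_1\rangle\ge\frac1{4\pi r}+\frac1{8\pi d(y_i)}+\frac1{4\pi|y_i-y_j|}-2.
\]
The terms $1/(4\pi r)$ cancel when we compare this with \eqref{up}. We obtain
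\[
\frac1{16\pi d(y_i)}+\frac1{4\pi|y_i-y_j|}\le C_*
\]
with an absolute constant $C_*$. Fix $\varrho<\min\{1/320,1/(16\pi C_*)\}$. Then all the inequalities defining $\cY_k$ are strict at $y$.

\smallskip\noindent(3) \emph{Oscillation.}
In this step, constants depend only on $\Omega$ and $\varrho$. Let $x_1$ be a minimum point of $\varphi$. Since $h_2(x_1)\ge0$, we have $\cG_1\sigma(x_1)\ge1/2$. The centers are $\varrho$-separated and $\cG_1\sigma_{y_j}$ decays exponentially. Hence some center satisfies $|y_j-x_1|\le C$, and also $h_2(x_1)\le C$. Lemma~\ref{green}(3), applied to $\sigma_{y_j}$, gives $\langle\sigma_{y_j},h_2\rangle\le C$. With \eqref{up}, this implies
\[
\max\varphi-\min\varphi\le\langle\sigma_{y_j},h_1+h_2\rangle\le C_3(\Omega,\varrho).
\]
The function $\varphi$ has mean zero, so $M=C_3+1$ has the required property.
\end{proof}

We now move all the bubbles at once.

\begin{lemma}\label{exact}
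We have $Z=0$, and $\phi=s+\varphi$ satisfies the hypotheses of Lemma~\ref{criterion}.
\end{lemma}

\begin{proof}
(1) \emph{A variational identity.}
Let $Y\in\cX_y$. For small $t$, we have $y_t\in\cY_k$ by Theorem~\ref{interior}. Let $c_t$ be the mean of $\varphi\circ\Psi_t^{-1}$, and put
\[
\varphi_t=\varphi\circ\Psi_t^{-1}-c_t,\qquad s_t=s+c_t,\qquad Z_t=Z\circ\Psi_t^{-1}.
\]
Then $\varphi_t\in\cC$, $|s_t|<\Lambda_1$ and $\Xi(\varphi_t)=0$.

Pull back the functionals by $\Psi_t$. For fixed $k$, their first derivatives in $(\varphi,s,Z)$ are then Lipschitz in $t$. By strong concavity, so is the maximizing pair. Consequently $\|\cV_{y_t}'(\varphi_t)\|_*=O(t)$. From \eqref{lower} and the definition of $\cN_{y_t}$, we get
\[
\Phi_k(y)\ge\Phi_k(y_t)\ge J_{y_t}(\phi\circ\Psi_t^{-1})+\eps\cM_{y_t}(\varphi_t,s_t,Z_t)-O(t^2),
\]
with equality at $t=0$. Since $t$ may have either sign, \eqref{variation} gives
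\begin{equation}\label{identity}
\int_DT(\phi):\nabla Y+\cL_y(\phi;Y)=-\eps\frac d{dt}\Big|_0\cM_{y_t}(\varphi_t,s_t,Z_t).
\end{equation}

\smallskip\noindent(2) \emph{The right side is quadratic in $Z$.}
Take $Y=Z^y$, and put $m(x)=\int_{B(x,5)}|\nabla Z|$. Let $X_t=(Z_t)^{y_t}\circ\Psi_t$. Its derivative at $t=0$ is
\[
\dot X=-(Y\cdot\nabla Z)^y+\sum_jY(y_j)\cdot\partial_{y_j}Z^y+Y\cdot\nabla Z^y.
\]
This expression is linear in $Y$. At a point $x$, each term and its gradient are bounded by $Cm(x)\sup_{B(x,2)}|Y|$. If $d(x)>3$, the expression vanishes near $x$ for constant $Y$, by translation invariance. We may then replace $Y$ by $Y-Y(x)$, which is $O(m(x))$ on $B(x,2)$ by \eqref{smooth}. If $d(x)\le3$, then $Y$ itself is $O(m(x))$ on that ball. In both cases,
\begin{equation}\label{commutator}
|\dot X|+|\nabla\dot X|\le Cm^2.
\end{equation}

Change variables by $\Psi_t$ in $\cM_{y_t}(\varphi_t,s_t,Z_t)$ and differentiate at $t=0$. In the first two integrals, the following terms arise.
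\begin{itemize}
\item The arguments of $\chi$ and $\omega$ change at the rate $O(m^2)$, by \eqref{commutator}.
\item The Jacobian and $\nabla\phi$ change at the relative rate $O(|\nabla Y|)$. These terms carry the factor $|\chi|+\omega\le C'|\nabla Y|$.
\item The constant $c_t$ changes at the rate $k^{-1}\int\varphi\Div Y=O(k^{-1/2}\|\nabla Z\|_2)$. It multiplies a quantity bounded by $C'\int|\nabla Y|\le C'k^{1/2}\|\nabla Z\|_2$.
\item The explicit dependence of $P$ on $x$ contributes at most $C_pK^{-3}\int|Y||\nabla Y|$.
\end{itemize}
The derivative of the term $\cL$ is bounded by $C_p\int(K^{-4}|Y|^2+K^{-3}|Y|m+K^{-3}m^2)$. By \eqref{smooth} and Poincar\'e's inequality, all these contributions are at most $C'\|\nabla Z\|_2^2$. The derivative of the last term of $\cM$ is at most
\[
C'\int|\nabla Y||\nabla Z|^2\le C'\|\nabla Z\|_3^3\le C'\|\nabla Z\|_2^2,
\]
by \eqref{cubic}. Thus \eqref{identity} gives
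\begin{equation}\label{small}
\Bigl|\int_DT(\phi):\nabla Z^y+\cL_y(\phi;Z^y)\Bigr|\le C'\eps\|\nabla Z\|_2^2.
\end{equation}

\smallskip\noindent(3) \emph{Conclusion.}
Take $V=Z$ in \eqref{Zeq}. We have
\[
|\chi'(E)E-E|\le C|E|^2/\Theta,\qquad|\omega'(E)E|\le C|E|^2/\Theta^2,\qquad\int_D\Div Z^y=0.
\]
Using \eqref{local} and \eqref{small}, we find
\[
\frac1\beta\|\nabla Z\|_2^2\le\Bigl(\frac C\Theta+\frac{C\beta}{\Theta^2}+C'\eps\Bigr)\|\nabla Z\|_2^2\le\frac1{2\beta}\|\nabla Z\|_2^2.
\]
Hence $Z=0$.

The functional $\cM_y(\cdot,\cdot,0)$ vanishes identically. Since also $\Xi'(\varphi)=0$, the equations for $\varphi$ and $s$ say exactly that $J_y'(\phi)=0$. Moreover, the right side of \eqref{identity} now vanishes for every $Y\in\cX_y$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{construction} and~\ref{main}]
By Lemmas~\ref{exact} and~\ref{criterion}, the function $w=w_y(s+\varphi)$ solves \eqref{scaled}. The estimates of Theorem~\ref{construction} follow from $|s+\varphi|\le\Lambda_1+\Lambda$ and Proposition~\ref{inner}. The terms containing $\mu$ and $g$ were made small by the choice of $k$ alone, so the admissible range of $p$ depends only on $\Omega$ and $\kappa$.

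Fix such a $p$ and put $u_k(x)=K^\alpha w(Kx)$. This is a solution of \eqref{problem} in $C^2(\overline\Omega)$. Since $\nu=\eps a$, it lies between $aK^\alpha/2$ and $2aK^\alpha$ outside the balls $K^{-1}B_j$. By Lemma~\ref{profile}(2), it takes negative values in each of these balls. Finally $\max u_k\to\infty$, so infinitely many of the $u_k$ are distinct.
\end{proof}

\appendix

\section{Estimate of the Profile}\label{a:profile}

Let $v_p$ be the positive radial solution of $\Delta v+v^p=0$ in the unit ball with zero boundary values. We use the following results of \cite{AP,Han}. As $p\uparrow5$,
\begin{equation}\label{AP}
v_p(0)\asymp(5-p)^{-1/2},\qquad|v_p'(1)|\asymp(5-p)^{1/2},\qquad\|v_p-U_{\lambda_p}\|_{H^1}\to0,
\end{equation}
where $\lambda_p\asymp v_p(0)^{-2}$.

\begin{proof}[Proof of Lemma~\ref{profile}]
Let $v$ be the radial solution of $\Delta v+f(v)=0$ with $v(0)=-1$. Since $p<5$, it reaches zero at a finite radius. It then increases up to a finite radius at which $v'=0$, because $(t^2v')'=-t^2v^p$. Between these two radii there is $t$ such that
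\[
4\pi t^2v'(t)=(1-|B|)(t/r)^3v(t)^p.
\]
The function $W(x)=(t/r)^\alpha v(t|x|/r)$ has the required value and flux on $\partial B$.

Let $R<r$ be its zero. For $R\le|x|\le r$ we have $0\le W\le a$, so the flux $4\pi|x|^2W'$ lies between $(1-|B|)\nu$ and $\nu$. Integrating gives $R^{-1}-r^{-1}\asymp\eps^{-1}$, that is, $R\asymp\min\{\eps,1\}$. In $B(0,R)$,
\[
W(x)=-(\kappa R^2)^{-1/(p-1)}v_p(x/R).
\]
Comparing fluxes at $R$, we get $|v_p'(1)|\asymp R^{\alpha-1}\nu$. By \eqref{AP}, this forces $\eps\to0$, $R\asymp\eps$, and $5-p\asymp\eps^{6/(p-1)}$. The bounds in (1) follow from the flux estimate, which extends to $|x|\le2r$ by the equation.

Put $\lambda=R\lambda_p$. Then $\lambda=o(R)$, and both $R^{5-p}$ and $\lambda^{5-p}$ tend to one. The Dirichlet integral of $W$ over $B\setminus B(0,R)$ is at most $a\nu$. Hence (2) follows from \eqref{AP}.
\end{proof}

\section{Energy Expansion}\label{a:energy}

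We prove Proposition~\ref{inner}. Until Step 5 we take $G=0$. Constants depend only on $\varrho$ and $\kappa$ unless $L$ is indicated.

\medskip\noindent\emph{Step 1: Prescribing the scale.}
Let $\mathcal I(w)=\int_B(\frac12|\nabla w|^2-F(w))$. For $9/2\le p\le5$, this functional is $C^5$ on $H^1(B)$, with derivatives uniformly bounded on bounded sets. Lemma~\ref{profile}(2) gives
\[
\|f'(W)-5U_\lambda^4\|_{L^{3/2}(B)}\to0.
\]
The form $\mathcal I''(W)$ is uniformly invertible on $\{\psi\in H_0^1(B):\int\zeta_l\psi=0,\ 0\le l\le3\}$. Otherwise, rescaling by $\lambda$ would give a nonzero $\psi\in D^{1,2}(\R^3)$ with
\[
\Delta\psi+5U_1^4\psi=\sum_lc_l\bar\zeta_l,\qquad\int\bar\zeta_l\psi=0\quad(0\le l\le3).
\]
Testing with the $z_l$ gives $c_l=0$. The description of the kernel then gives $\psi=0$, a contradiction.

By the implicit function theorem, for $|\tau|+\|h\|_{H^{1/2}}\le c$ there is a unique $w(\tau,h)$ near $W$ that is critical for $\mathcal I$ under the constraints
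\[
w=a+h\ \text{ on }\partial B,\qquad\int\zeta_0(w-W)=\tau,\qquad\int\zeta_lw=0\quad(l=1,2,3).
\]
Both $w(\tau,h)$ and $\Gamma(\tau,h)=\mathcal I(w(\tau,h))$ have uniformly bounded derivatives up to order four. The function $\Gamma$ is invariant under rotations of $h$. The subscript $s$ will denote the derivative in the direction $h=1$.

\medskip\noindent\emph{Step 2: The radial family.}
For $|t|\le t_0$, with $t_0$ small and fixed, the functions $W_t(x)=e^{-\alpha t}W(e^{-t}x)$ are exact solutions. They equal $w(\tau(t),b(t))$, where
\[
\tau(t)=\int\zeta_0(W_t-W),\qquad b(t)=W_t(r)-a.
\]
This curve is bounded in $C^2$, with $\dot\tau\asymp1$ and $\dot b=O(a)$. For $t=o(1)$, the normalization of $\zeta_0$ and Lemma~\ref{profile} give $\dot\tau=1+o(1)$ and $\dot b=-a(\frac12+o(1))$. Along the curve,
\begin{equation}\label{curve}
\Gamma_\tau=0,\qquad\Gamma_s=\int_{\partial B}\partial_nW_t.
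\end{equation}

Let $Q=f'(W_t)$. Where $W_t\ge0$, we have $Q=O(\eps)$, and $Q/\eps\to5e^{-2t}$ away from the origin. The set $\{W_t<0\}$ lies in $B(0,2R)$, and there $Q^{3/2}$ concentrates at the scale $\lambda=o(R)$. By H\"older's inequality, the $L^{6/5}$ and $L^1$ norms of $Q$ on this set are $o(\sqrt\eps)$ and $o(\eps)$, respectively.

Let $\|\psi\|_{H^{1/2}}\le1$. Then $H\psi$ is bounded near the origin, so
\[
\|QH\psi\|_{6/5}+\sum_l\Bigl|\int\zeta_lH\psi\Bigr|=o(\sqrt\eps).
\]
By Step 1, $w_h[\psi]-H\psi$ is $o(\sqrt\eps)$ in $H_0^1(B)$. Since $\Gamma_{hh}[\psi,\psi]=\mathcal I''(W_t)[w_h[\psi],w_h[\psi]]$, we obtain
\begin{equation}\label{hh}
\Gamma_{hh}[\psi,\psi]=\int_B|\nabla H\psi|^2-5\eps e^{-2t}\int_B(H\psi)^2+o(\eps)
\end{equation}
along the curve.

The radial equation gives
\[
\frac d{dt}\int_{\partial B}\partial_nW_t=(1-\alpha)\int_{\partial B}\partial_nW_t+3|B|f(W_t(r)).
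\]
This is $O(\nu)$, and it equals $\nu(\frac12+\frac52|B|+o(1))$ for $t=o(1)$. Differentiate \eqref{curve} in $t$ and use \eqref{hh}. We find $\Gamma_{\tau s}=O(\nu)$ along the whole curve, and
\begin{equation}\label{tt}
\Gamma_{\tau s}=\nu\bigl(\tfrac12+o(1)\bigr),\qquad\Gamma_{\tau\tau}=a\nu\bigl(\tfrac14+o(1)\bigr)\qquad\text{for }t=o(1).
\end{equation}
By rotation invariance, $\Gamma_{\tau h}$ and $\Gamma_{\tau\tau h}$ vanish along the curve in all directions of mean zero.

A function on a fixed interval that is $O(\delta)$ and has bounded second derivative has first derivative $O(\sqrt\delta)$. Apply this along the curve to $\Gamma_{hh}[\psi,\psi]-\int|\nabla H\psi|^2$ and to $\Gamma_{\tau s}$. Since $\dot b=O(a)$ and $\sqrt\nu=o(a)$, we get
\begin{equation}\label{third}
\Gamma_{\tau hh}=o(1),\qquad\Gamma_{\tau\tau h}=o(a)\qquad\text{along the curve.}
\end{equation}

\medskip\noindent\emph{Step 3: Solving for the scale.}
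Let $\|h\|_{H^{1/2}}\le L\nu$ and $|\tau|\le L'\eps$, with $L'$ fixed. The point of the curve with the same $\tau$ has $t=O(\eps)$ and lies at distance $O(\nu)$ from $(\tau,h)$. Expand about that point, using \eqref{hh}--\eqref{third} and $\nu=o(\eps)$. We obtain, with $C$ independent of $L$ and $L'$,
\begin{equation}\label{near}
\Gamma_{\tau\tau}\ge\frac{a\nu}8,\qquad\|\Gamma_{\tau h}\|\le C\nu,\qquad\Gamma_{hh}[\psi,\psi]=\int_B|\nabla H\psi|^2-5\eps\int_B(H\psi)^2+o(\eps)
\end{equation}
for $\|\psi\|_{H^{1/2}}\le1$. In particular, $|\Gamma_\tau(0,h)|\le CL\nu^2$. Since $\nu^2/(a\nu)=\eps$, for $L'=16CL$ there is a unique $\tau(h)$ in this range with $\Gamma_\tau(\tau(h),h)=0$.

For $h=\nu\phi$, put $w=w(\tau(h),h)$. Its multiplier for $\zeta_0$ is $\Gamma_\tau=0$, so it solves the stated problem. The function $h\mapsto\Gamma(\tau(h),h)$ has derivative $(1-|B|)\nu\,\sigma_0$ at $h=0$, and its Hessian is
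\[
\Gamma_{hh}-\frac{\Gamma_{\tau h}\otimes\Gamma_{\tau h}}{\Gamma_{\tau\tau}}.
\]
The subtracted form is nonnegative and has norm at most $C\eps$. Thus \eqref{near} gives the energy expansion and assertion (1).

\medskip\noindent\emph{Step 4: The boundary density.}
The functional $\eps e_\phi$ has density $\partial_nv$, where
\[
v=\nu^{-1}(w-W)-H\phi\in H_0^1(B).
\]
Consider the annulus $r/2<|x|<r$. Comparison with $W_t$, where $t=O(\eps)$, shows that $w-W$ has $H^1$ norm at most $C_L\nu$ there. In the annulus it solves $-\Delta(w-W)=q(w-W)$, with
\[
|q|\le C(|w|^{p-1}+|W|^{p-1}),\qquad\|q\|_{3/2}=o(1).
\]
If $\|\phi\|_\infty\le L$, the Brezis--Kato argument bounds $\nu^{-1}(w-W)$ in each fixed Lebesgue space $L^m$, $m<\infty$, on a thinner annulus adjacent to $\partial B$. Hence $v$ is bounded in $W^{2,6}$ near $\partial B$, and $\partial_nv$ is bounded in $C^{1/2}$. By (1), $\partial_nv$ is $O(\eps)$ in $H^{-1/2}$. By compactness it is therefore $o(1)$ in $L^\infty$.

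\medskip\noindent\emph{Step 5: The lower order terms.}
Now fix $p$. By Step 1 and \eqref{near}, the critical points just constructed are uniformly nondegenerate under the three remaining constraints. The term $G$ perturbs the functional by $O(K^{-2})$, and its derivatives of order $j=1,2$ in $z$ are $O(K^{-2-j})$. The implicit function theorem therefore gives $w(z,\phi)$ and assertion (2). It changes the preceding estimates by $C_pK^{-2}$, and Step 4 applies as before.

Finally, the functional $\psi\mapsto\int q\,w_\phi[\psi]$ is represented, up to a constant factor, by the normal derivative of the solution of the constrained linearized Dirichlet problem with right side $q$. Elliptic regularity gives the last bound in (3). \qed

\section{Estimates in Expanding Domains}\label{a:green}

\begin{lemma}\label{green}
The following statements hold for large $K$ and $y\in\cY_k$.
\begin{enumerate}
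\item If $\|A\|_\infty$ is sufficiently small, the weak solution of
\[
-\Div((\Id+A)\nabla u)+u=q_0+\Div q+\sum_jq_j\sigma_{y_j},
\]
with the natural boundary condition, satisfies
\[
\|u\|\le C\Bigl(\|q_0\|_\infty+\sup_x\|q\|_{L^4(B(x,1)\cap D)}+\max_j\|q_j\|_\infty\Bigr).
\]
Also, $0\le\cG_1\sigma_z(x)\le Ce^{-|x-z|/2}$ when $d(z)\ge\varrho$. Here $C=C(\Omega,\varrho)$.
\item For $d(z)\ge\varrho$ and $x\in\overline D$,
\begin{align}
\langle\sigma_z,\cG_\eps\sigma_z\rangle&\le\frac1{4\pi r}+\frac1{8\pi d(z)}+o(1),\label{G1}\\
\langle\sigma_z,\cG_1\sigma_z\rangle&\ge\frac1{4\pi r}+\frac1{8\pi d(z)}-1,\label{G2}\\
\cG_1\sigma_z(x)&\ge\frac1{4\pi\max\{|x-z|,r\}}-1.\label{G3}
\end{align}
\item Let $h\in H^1(D)\cap C(\overline D)$ satisfy $(-\Delta+1)h\ge0$ in the weak Neumann sense. Let $\rho$ be a nonnegative measure supported in $B(x_0,L)\cap\overline D$, with $x_0\in\overline D$ and $\cG_1\rho\le b$. Then $\int h\,d\rho\le C_Lb\,h(x_0)$, where $C_L$ depends only on $L$.
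\end{enumerate}
\end{lemma}

\begin{proof}
Testing the equation with $e^{-|x-x_0|}u$ gives a uniform $H^1$ bound on the unit ball about $x_0$. When $A=0$, the local $W^{1,4}$ estimate for the Neumann problem and the embedding $W^{1,4}\subset L^\infty$ give the first bound in (1). A small $A$ is absorbed into $q$. Growing exponential weights give the decay.

As $K\to\infty$, translates of $D$ converge smoothly, along subsequences, to $\R^3$ or to a half-space. For fixed $\gamma\in(0,1]$, the kernel of $\cG_\gamma$ has uniform exponential decay, so it converges to the kernel of the limit domain. In a half-space this is $\mathcal E_\gamma(x-x')+\mathcal E_\gamma(x-x'^*)$, where $x'^*$ is the reflected point and
\[
\frac1{4\pi|x|}-\frac1{4\pi}\le\mathcal E_\gamma(x)=\frac{e^{-\sqrt\gamma|x|}}{4\pi|x|}\le\frac1{4\pi|x|}.
\]
The Newtonian potential of $\sigma_z$ is $1/(4\pi\max\{|x-z|,r\})$, and $|z-z^*|=2d(z)$. This gives (2).

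The same convergence shows that the kernel satisfies $\cG_1(x_0,x)\ge c_L$ for $|x-x_0|\le L$. Hence $\cG_1\rho\le c_L^{-1}b\,\cG_1(x_0,\cdot)$ on $B(x_0,L)$, and then on all of $D$ by the maximum principle. Integrating against the nonnegative measure $(-\Delta+1)h$ proves (3).
\end{proof}

\begin{lemma}\label{bmo}
There is $C=C(\Omega)$, independent of $K$, with the following properties.
\begin{enumerate}
\item Every $\psi\in L^2(D)$ of mean zero equals $\Div V$ for some $V\in H_0^1(D;\R^3)$ with $\|\nabla V\|_2\le C\|\psi\|_2$.
\item If $Z\in H_0^1(D;\R^3)$ and $|\int\nabla Z:\nabla V|\le b\|\nabla V\|_1$ for all $V\in H_0^1$, then
\[
\|\nabla Z\|_3^3\le Cb\|\nabla Z\|_2^2,\qquad\|Z\|_\infty\le CbK.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are invariant under dilation, so we may take $D=\Omega$. The first is Bogovskii's theorem; see \cite{DRS}.

In the second, the Hahn--Banach theorem gives $\Delta Z=\Div q$ with $\|q\|_\infty\le b$. The global BMO estimate for the Dirichlet problem \cite{Ac} gives $\|\nabla Z\|_{\mathrm{BMO}(\Omega)}\le Cb$. Since $\nabla Z$ has mean zero, the Fefferman--Stein inequality on Lipschitz domains \cite{DRS} gives $\|\nabla Z\|_m\le C\|(\nabla Z)^\sharp\|_m$ for $m=3,4$. The sharp function $(\nabla Z)^\sharp$ is bounded by $Cb$, and also by twice the maximal function of $\nabla Z$. Therefore
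\[
\|\nabla Z\|_3^3\le Cb\|(\nabla Z)^\sharp\|_2^2\le Cb\|\nabla Z\|_2^2,\qquad\|Z\|_\infty\le C\|\nabla Z\|_4\le Cb.\qedhere
\]
\end{proof}

\end{document}
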